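\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\title{Growth of friezes of affine type D: a short proof}
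\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baur, Bittmann, Gunawan, Todorov and Y{\i}ld{\i}r{\i}m showed that the friezes of the tubes of a cluster category of affine type $D$ share one growth coefficient, and they computed it. We give a short proof of their theorem which treats all tubes, homogeneous or not, by a single argument.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is about the infinite friezes of integers attached to the tubes of a cluster category of affine type $D$. The growth of a periodic frieze is governed by one number, its growth coefficient. In affine type $A$, the two non-homogeneous tubes give the same number~\cite{BFPT19}. In affine type $D$, the friezes depend on a triangulation of a twice-punctured disk, and the following is the main result of~\cite{BBGTY}.

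\begin{thm}[Theorem~\ref{theo:main}]
Every tube of a cluster category of affine type $D$ gives a frieze with growth coefficient $a^2pq-2$. Here $p$ and $q$ are the valencies of the two punctures, and $a$ is the specialized cluster character of the arc between them.
\end{thm}

Several proofs of the equality of the growth coefficients are known. The one in~\cite{BBGTY} computes them tube by tube. For the largest tube it turns the disk into an annulus and multiplies rank matrices, in three cases. Baur, Felikson, Prasad, Tumarkin and Y{\i}ld{\i}r{\i}m~\cite[Section~3.1.2]{BFPTY} compare the three non-homogeneous tubes using skein relations, both for self-crossing arcs and for tagged arcs crossing at two punctures. They reach the homogeneous tubes by a separate argument~\cite[Section~4]{BFPTY}, valid in affine types $ADE$, which builds on the work of Ding, Xiao and Xu~\cite{DXX13} on Dupont's difference property~\cite{Dup08}. Plamondon and Stella~\cite{PS26} derive the equality in all affine types from identities of Reading and Stella for theta functions.

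Our method is the same for every tube. Write $\rho$ for the specialized cluster character. We fix a preprojective module $L_0$ of defect $-1$ and extend it repeatedly by the quasi-simple modules of a tube of rank $r$. This gives preprojective modules $L_0\subset L_1\subset L_2\subset\cdots$. The numbers $\rho(L_i)$ solve the linear recurrence of the frieze, so by the Cayley--Hamilton theorem the growth coefficient is
\[
\frac{\rho(L_0)+\rho(L_{2r})}{\rho(L_r)}.
\]
A full turn around any tube adds the null root to the dimension vector. Hence $L_r$ and $L_{2r}$ do not depend on the tube, and the equality follows. Besides textbook facts on affine quivers, this uses only the multiplication formula for one-dimensional extension spaces. It needs no closed curves, skein relations or theta functions, and no module above the mouth of a tube. The value $a^2pq-2$ is then read off from one tube of rank $2$, using the Ptolemy relation.

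The ingredients have precedents. The closest is the work of Keller and Scherotzke~\cite{KS11}, who obtain our relation~\eqref{eq:key} for homogeneous tubes from the same triangles. They also find instances of it for the largest tube in affine type $D$. Modules of defect $-1$ are used in \cite{DXX13,BFPTY} as well, and our chain is the module version of the chain of line bundles $\mathcal O(i\vec x)$ of Geigle and Lenzing~\cite{GL87}. The passage from periodic to constant coefficients through a monodromy matrix is classical, and was applied to affine cluster variables in~\cite{FH14,Pal21}. What we add is to run one chain for each tube from a common starting point, and to observe that the chains meet.

\section{Triangulations and infinite friezes}

\subsection{Triangulations}

We use the terminology of~\cite{FST08}. Our surface is a disk with two punctures $\pP,\pQ$ and with $n-2\ge 2$ marked points on the boundary. Triangulations may contain self-folded triangles. Any two triangulations are related by a sequence of flips~\cite[Proposition~3.8]{FST08}.

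If an arc $\alpha$ has exactly one end at a puncture $\pR$, then $\alpha^{(\pR)}$ denotes the tagged arc obtained by notching that end. A triangulation is viewed as a tagged triangulation as follows: the loop of a self-folded triangle with radius $\alpha$ and inner puncture $\pR$ is replaced by $\alpha^{(\pR)}$.

\begin{notation}\label{not:pq}
We fix a triangulation $T$. Let $p$ and $q$ be the numbers of ends of arcs of $T$ at $\pP$ and at $\pQ$. Let $\gamma$ be the plain arc joining $\pP$ and $\pQ$. It may or may not belong to $T$.
\end{notation}

\subsection{Friezes and growth coefficients}

\begin{definition}
An \emph{infinite frieze} is an array of integers $(m_{i,j})_{i\le j}$ with $m_{i,i}=0$ and $m_{i,i+1}=1$, such that for all $i<j$ we have $m_{i,j}>0$ and the \emph{diamond rule}
\[
m_{i,j}\,m_{i+1,j+1}-m_{i+1,j}\,m_{i,j+1}=1 .
\]
The numbers $a_i=m_{i-1,i+1}$ determine the frieze. If they are $r$-periodic, we call $(a_1,\dots,a_r)$ a \emph{quiddity sequence}. Its \emph{growth coefficient} is
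\[
s=m_{i,i+r+1}-m_{i+1,i+r},
\]
which is independent of $i$ by~\cite{BFPT19}.
\end{definition}

For example, $s=a_1$ if $r=1$, and $s=a_1a_2-2$ if $r=2$.

\begin{lemma}\label{lm:frieze}
Let $(a_i)_{i\in\mathbb Z}$ be an $r$-periodic sequence of integers. Let $u_0,u_1,\dots$ be positive numbers with $u_{i-1}+u_{i+1}=a_iu_i$ for all $i\ge1$. Then $(a_1,\dots,a_r)$ is a quiddity sequence of an infinite frieze, and its growth coefficient is $(u_0+u_{2r})/u_r$.
\end{lemma}

\begin{proof}
Let $v_0,v_1$ be the standard basis of $\mathbb Z^2$, and define $v_i$ for all $i\in\mathbb Z$ by $v_{i-1}+v_{i+1}=a_iv_i$. Let $A$ be the matrix with columns $v_r,v_{r+1}$, and let $\varphi$ be the linear form with $\varphi(v_0)=u_0$ and $\varphi(v_1)=u_1$. The recurrence gives $\det(v_i,v_{i+1})=1$ and $Av_i=v_{i+r}$ for all $i$, and $\varphi(v_i)=u_i$ for $i\ge0$. In particular, $\det A=1$.

Put $m_{i,j}=\det(v_i,v_j)$. Then $m_{i-1,i+1}=a_i$ and $m_{i+r,j+r}=m_{i,j}$, and the diamond rule is the Pl\"ucker relation. The points $v_i/u_i$ lie on the line $\varphi=1$, so for $0\le i<j$ we have $m_{i,j}/(u_iu_j)=\sum_{l=i}^{j-1}1/(u_lu_{l+1})>0$. Thus $(m_{i,j})_{i\le j}$ is a frieze.

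Its growth coefficient is $s=\det(v_i,Av_{i+1})+\det(Av_i,v_{i+1})=\tr A$. By the Cayley--Hamilton theorem, $A^2+1=sA$, and so $v_{2r}+v_0=sv_r$. Now apply $\varphi$.
\end{proof}

\section{Modules and cluster categories of affine type $D$}

This section lists the standard results that we use. Let $k$ be an algebraically closed field and let $Q$ be an orientation of the diagram $\widetilde D_n$. Modules are finite-dimensional $kQ$-modules, $\tau$ is the Auslander--Reiten translate, and $D$ is the $k$-dual.

\subsection{Tubes and quasi-simple modules}

Let $\delta$ be the minimal positive imaginary root of $Q$. The Euler form is given by $\langle\udim M,\udim N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. The \emph{defect} of $M$ is $-\langle\udim M,\delta\rangle$. For instance, the indecomposable projective module at a leaf $e$ of $Q$ has defect $-\delta_e=-1$. For the following facts, see~\cite{DR76} or~\cite{CB92}.

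\begin{itemize}
\item[(M1)] An indecomposable module is preprojective, regular or preinjective according as its defect is negative, zero or positive. There are no non-zero maps from a later class in this list to an earlier one. Indecomposable preprojective modules have no self-extensions and are determined by their dimension vectors.
\item[(M2)] The regular modules are closed under kernels and cokernels. The simple objects of this abelian category are the \emph{quasi-simple} modules, which lie at the mouths of the tubes. The quasi-simples of a tube of rank $r$ form a $\tau$-orbit with $r$ elements, and their dimension vectors add up to $\delta$.
\item[(M3)] $\Ext^1(M,N)\cong D\Hom(N,\tau M)$ for all modules $M,N$.
\end{itemize}

Let $\CC$ be the cluster category of $Q$, as in~\cite{BMRRT}. In $\CC$ we have $\tau\cong[1]$, short exact sequences of modules give triangles, and for modules $M,N$ we have
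\begin{equation}\label{eq:ext}
\Ext^1_\CC(M,N)\cong\Ext^1(M,N)\oplus D\Ext^1(N,M).
\end{equation}
The tubes of $\CC$ are those of the module category. An indecomposable object has $\tau$-period $r$ exactly when it lies in a tube of rank $r$. In a tube of rank $2$, the only rigid indecomposables are the two quasi-simples.

\subsection{Friezes from tubes}\label{sec:rho}

Given a cluster-tilting object $U$ of $\CC$, put
\[
\rho(X)=\sum_e\chi\bigl(\Gr_e\Ext^1_\CC(U,X)\bigr)\in\mathbb Z .
\]
Here $\Gr_e$ is the Grassmannian of $\End_\CC(U)$-submodules of dimension vector $e$, and $\chi$ is the Euler characteristic. This is the cluster character with all initial variables set to $1$. In~\cite{BBGTY} it is called the number of submodules, counted with multiplicities.

By the main theorem of~\cite{Palu08}, we have $\rho(X\oplus Y)=\rho(X)\rho(Y)$. Moreover, if $\dim\Ext^1_\CC(X,Y)=1$ and the triangles $Y\to E\to X\to Y[1]$ and $X\to E'\to Y\to X[1]$ do not split, then
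\begin{equation}\label{eq:mult}
\rho(X)\rho(Y)=\rho(E)+\rho(E').
\end{equation}
The summands of $U$ have $\rho=1$, and every rigid indecomposable is reached from them by mutations~\cite{BMRRT}. Applying~\eqref{eq:mult} at each mutation shows that $\rho$ is positive on rigid objects.

\begin{definition}
Let $\TT$ be a tube of rank $r$, with quasi-simples $S_1,\dots,S_r$ where $S_{i+1}=\tau^{-1}S_i$. The \emph{frieze of $\TT$} is the frieze with quiddity sequence $(\rho(S_1),\dots,\rho(S_r))$. We write $s(\TT)$ for the growth coefficient of this sequence.
\end{definition}

The existence of this frieze is reproved in Proposition~\ref{prop:growth}.

\subsection{Arcs and rigid objects}\label{sec:arcs}

The surface model is needed only in Section~\ref{sec:value}. There is a bijection $\alpha\mapsto X_\alpha$ from the tagged arcs of the disk to the rigid indecomposables of $\CC$. It takes tagged triangulations to cluster-tilting objects, and the cluster character of $X_\alpha$ is the cluster variable of $\alpha$; see \cite{FST08,Palu08,BQ15}. We take $U$ to be the object given by $T$ and write $\rho(\alpha)=\rho(X_\alpha)$.

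We attach a positive number $\lambda$ to each boundary segment and each untagged arc. Boundary segments have $\lambda=1$. The loop of a self-folded triangle with radius $\alpha$ and inner puncture $\pR$ has $\lambda=\rho(\alpha)\rho(\alpha^{(\pR)})$. Any other arc $\alpha$ has $\lambda(\alpha)=\rho(\alpha)$. In particular, $\lambda=1$ on all arcs of $T$. We use two properties of the model.

\begin{itemize}
\item[(A1)] The exchange relations are Ptolemy relations~\cite{FT18}. That is, for a flip in a quadrilateral with consecutive vertices $1,2,3,4$, whose vertices and sides may be identified in the surface, the values of $\lambda$ on the sides and diagonals satisfy
\[
\lambda_{13}\lambda_{24}=\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23}.
\]
\item[(A2)] On a tagged arc joining the two punctures, $\tau$ acts by changing both tags \cite[Section~3.2]{BQ15}.
\end{itemize}

\section{Growth coefficient of an arbitrary tube}\label{sec:growth}

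In this section, $U$ is any cluster-tilting object.

\subsection{From one preprojective module to the next}

\begin{lemma}\label{lm:step}
Let $L$ be an indecomposable module of defect $-1$ and let $\TT$ be a tube.
\begin{enumerate}
\item Exactly one quasi-simple $S$ of $\TT$ has $\Ext^1(S,L)\neq0$. It satisfies $\dim\Ext^1_\CC(S,L)=1$.
\item If $0\to L\to E\to S\to0$ does not split, then $E$ is indecomposable of defect $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (M3) and (M1), we have $\Ext^1(L,R)=0$ for every regular module $R$. Summing over the quasi-simples $S$ of $\TT$ and using (M2) and (M3), we get
\[
1=\langle\udim L,\delta\rangle=\sum_S\dim\Hom(L,\tau S)=\sum_S\dim\Ext^1(S,L).
\]
Together with~\eqref{eq:ext}, this gives the claim.

(2) Suppose that $E$ has an indecomposable summand $N$ which is not preprojective. By (M1), $N$ is not contained in $L$. So the map $N\to S$ is non-zero, and $N$ is regular. The kernel of this map is a regular submodule of $L$, hence zero. Since $S$ is quasi-simple, $N\to S$ is an isomorphism and the sequence splits, a contradiction. Thus every indecomposable summand of $E$ has negative defect. These defects add up to $-1$, so there is only one summand.
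\end{proof}

\subsection{Computing the growth coefficient}

\begin{proposition}\label{prop:growth}
Fix an indecomposable module $L$ of defect $-1$. Up to isomorphism, there are unique indecomposable preprojective modules $L'$ and $L''$ with dimension vectors $\udim L+\delta$ and $\udim L+2\delta$. For every tube $\TT$, the frieze of $\TT$ exists and
\[
s(\TT)=\frac{\rho(L)+\rho(L'')}{\rho(L')}.
\]
In particular, $s(\TT)$ does not depend on $\TT$.
\end{proposition}

\begin{proof}
Let $\TT$ have rank $r\ge1$. Starting from $L_0=L$, Lemma~\ref{lm:step} gives non-split sequences
\[
0\to L_i\to L_{i+1}\to S_i\to0\qquad(i\ge0),
\]
where each $L_i$ is indecomposable of defect $-1$ and each $S_i$ is a quasi-simple of $\TT$.

Let $i\ge1$. As $L_i$ maps onto $S_{i-1}$, we have $\Ext^1(\tau^{-1}S_{i-1},L_i)\ne0$ by (M3). The uniqueness in Lemma~\ref{lm:step}(1) gives $S_i\cong\tau^{-1}S_{i-1}$, so $S_{i-1}\cong S_i[1]$ in $\CC$. The sequences ending in $S_i$ and in $S_{i-1}$ therefore give triangles
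\[
L_i\to L_{i+1}\to S_i\to L_i[1]
\qquad\text{and}\qquad
S_i\to L_{i-1}\to L_i\to S_i[1].
\]
They do not split, since their middle terms are indecomposable. As $\dim\Ext^1_\CC(S_i,L_i)=1$, formula~\eqref{eq:mult} yields
\begin{equation}\label{eq:key}
\rho(L_{i-1})+\rho(L_{i+1})=\rho(S_i)\,\rho(L_i).
\end{equation}
The $L_i$ are rigid, so $\rho(L_i)>0$. By Lemma~\ref{lm:frieze}, the frieze of $\TT$ exists and $s(\TT)=(\rho(L_0)+\rho(L_{2r}))/\rho(L_r)$.

Finally, $\udim L_r=\udim L+\delta$ and $\udim L_{2r}=\udim L+2\delta$ by (M2). So we can take $L'=L_r$ and $L''=L_{2r}$. These modules are unique by (M1).
\end{proof}

\begin{example}
Let $Q$ have arrows $1\to0$, $2\to0$, $0\to3$ and $0\to4$. Take $U=kQ[1]$, so that $\rho$ counts subrepresentations, and let $L$ be the simple projective representation at the vertex $3$. The chains in the proof have the following values.
\[
\begin{array}{l|c|ccccc}
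\text{tube}&\text{quiddity sequence}&\rho(L)&&\rho(L')&&\rho(L'')\\ \hline
\text{one tube of rank }2&(8,2)&2&3&22&41&306\\
\text{the other two of rank }2&(4,4)&2&6&22&82&306\\
\text{homogeneous tubes}&(14)&2&&22&&306
\end{array}
\]
In each row, the growth coefficient is $(2+306)/22=14$.
\end{example}

\begin{remark}
Nothing in this section is special to type $D$. Proposition~\ref{prop:growth} and its proof hold for all acyclic quivers of affine type $A$, $D$ or $E$. This recovers the equality of growth coefficients proved in~\cite{BFPTY}.
\end{remark}

\section{The common value of the growth coefficients}\label{sec:value}

From now on, $\rho$ is defined by the triangulation $T$, and $p,q,\gamma$ are as in Notation~\ref{not:pq}. We set $a=\rho(\gamma)$. Thus $a$ counts the submodules of the module $M(\gamma)=\Ext^1_\CC(U,X_\gamma)$, and $a=1$ if $\gamma$ belongs to $T$.

\subsection{Changing a tag}

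The next lemma is known, see \cite[Proposition~5.3]{MSW11}. We include a direct proof. It is an algebraic form of Penner's computation of the length of a horocycle~\cite{Pen87}; see also~\cite{FT18}.

\begin{lemma}\label{lm:tag}
We have $\rho(\gamma^{(\pP)})=ap$ and $\rho(\gamma^{(\pQ)})=aq$.
\end{lemma}

\begin{proof}
In a triangle with sides $\alpha,\beta,\varepsilon$, not necessarily distinct, give the corner between $\alpha$ and $\beta$ the weight $\lambda(\varepsilon)/(\lambda(\alpha)\lambda(\beta))$. For a triangulation $T'$, let $h(T')$ be the total weight of its corners at $\pP$. The relation in (A1) can be rewritten as
\[
\frac{\lambda_{23}}{\lambda_{12}\lambda_{13}}+\frac{\lambda_{34}}{\lambda_{13}\lambda_{14}}=\frac{\lambda_{24}}{\lambda_{12}\lambda_{14}}.
\]
So a flip preserves the total weight at the vertex $1$ of its quadrilateral, and by symmetry at the other three vertices. Hence $h(T')$ does not depend on $T'$.

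Every corner of $T$ has weight $1$, so $h(T)=p$. Now choose $T'$ to contain the self-folded triangle with radius $\gamma$ and inner puncture $\pP$, and call its loop $\ell$. Then $T'$ has a single corner at $\pP$, and
\[
p=h(T')=\frac{\lambda(\ell)}{\lambda(\gamma)^2}=\frac{\rho(\gamma^{(\pP)})}{a}.
\]
The same argument applies to $\pQ$.
\end{proof}

\subsection{Main result}

\begin{theorem}[\cite{BBGTY}]\label{theo:main}
Let $T$ be any triangulation of the twice-punctured disk, and let $\CC$ be the corresponding cluster category of affine type $D$. Then every tube $\TT$ of $\CC$, homogeneous or not, has growth coefficient
\[
s(\TT)=a^2pq-2.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:growth}, it is enough to treat one tube. By (A2), $\tau$ interchanges the two rigid indecomposables given by $\gamma^{(\pP)}$ and $\gamma^{(\pQ)}$. They are therefore the quasi-simples of a tube of rank $2$. By Lemma~\ref{lm:tag}, this tube has quiddity sequence $(ap,aq)$, so its growth coefficient is $ap\cdot aq-2$.
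\end{proof}

\end{document}
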